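\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\Rc}{\check{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Cas}{\mathrm{Cas}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Local minima of the $L^{n/2}$-norm of curvature]{Locally symmetric metrics as local minima of the $L^{n/2}$-norm of curvature}
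\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the functional $\int |R|^{n/2}$ on closed locally symmetric spaces of non-compact type and dimension $n\ge5$. We prove that a locally symmetric metric is a local minimum whenever it is a critical point. This covers all irreducible spaces, of any rank, and all reducible spaces with a suitable scaling of the factors. The inequality holds for every metric which is conformal to a $C^{0,\alpha}$-small perturbation, so no bound on the curvature is assumed. Up to scale and diffeomorphisms the minimum is strict, except for the Teichm\"uller deformations of two-dimensional factors.
\end{abstract}

\maketitle

\section{Introduction}

The total curvature of a Riemannian metric $g$ on a closed manifold $M^n$ is the scale invariant integral
$$
\cR(g)=\int_M |R_g|^{n/2}\,dv_g ,
$$
where $R_g$ is the full curvature tensor. Minimizing it is one of the classical proposals for finding a best metric on $M$ (cf.\ \cite[Ch.~11]{Berger2}, \cite[Ch.~4]{Besse}). Irreducible locally symmetric metrics are critical points of $\cR$, and one would like to know whether they are minima, at least locally. In dimension $4$ the Chern--Gauss--Bonnet formula shows that Einstein metrics are absolute minima. In higher dimensions the answer depends on the space: Bhattacharya and Maity \cite{BM1} found saddle points among the symmetric spaces of compact type.

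\medskip

For spaces of non-compact type the following is known. Besson, Courtois and Gallot \cite{BCG} proved that the irreducible ones locally minimize $\int|\scal|^{n/2}$. This implies the same property for $\cR$ only if the Weyl tensor vanishes, i.e.\ for real hyperbolic manifolds. Gursky and Viaclovsky \cite{GV} studied the second variation of quadratic functionals in the Ricci tensor at Einstein metrics. Maity computed the second variation of $\int|R|^p$. She proved stability and $C^{2,\alpha}$-local minimality for hyperbolic manifolds and for products of two hyperbolic manifolds of the same dimension $m\ge3$ and the same curvature \cite{Maity1}, and then treated spaces of rank one \cite{Maity2}. For irreducible spaces of higher rank the second variation is known to be positive in the conformal directions \cite{BM1}. The general stability problem is left open in \cite{Maity1} and \cite{BM1}. Related results for quadratic functionals on products can be found in \cite{BM2}.

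\medskip

In this article we solve the problem for all locally symmetric spaces of non-compact type. Such a metric $g$ is critical for $\cR$ exactly when the tensor $R_{ijkl}R_{ajkl}$ is a multiple of $g$. This holds automatically in the irreducible case. In the reducible case it fixes the relative size of the factors, and the critical metric is in general not Einstein. We show in Theorem~\ref{main} that for $n\ge5$ and critical $g$ one has
$$
\cR(\tilde g)\;\ge\;\cR(g)
$$
for every smooth metric $\tilde g$ whose conformal class contains a metric $C^{0,\alpha}$-close to $g$. Neither the derivatives of $\tilde g$ nor the conformal factor are restricted. Equality holds only if $\tilde g$ is locally symmetric. We make no claim about metrics in distant conformal classes.

\medskip

We begin in Section~\ref{prelim} with estimates for the curvature of a symmetric space. The main point is that a single constant separates the eigenvalues of $-\Ric$ from those of the curvature operator on symmetric tensors, simultaneously for all factors. In Section~\ref{second} we bound $\cR$ from below by a functional which is quadratic in the curvature, and compute its second variation. In Section~\ref{infinitesimal} we show that this second variation is non-negative and that its kernel is integrable. No case-by-case analysis is needed. Section~\ref{nonlinear} contains the estimate for the higher order terms, and in Section~\ref{minimality} we fix the gauge and prove the theorem. The last section lists some examples.

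\section{Preliminaries}\label{prelim}

All manifolds $M$ are closed and connected, of dimension $n\ge5$. Components are taken in orthonormal frames and repeated indices are summed. The square of the norm of a tensor is the sum of the squares of all its components. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$-product and norm, and $\Delta=\nabla^*\nabla$ on functions. Our signs are such that $R_{1212}$ is a sectional curvature, $\Ric_{jl}=R_{ijil}$, and
\begin{equation}\label{ricci}
(\nabla_i\nabla_j-\nabla_j\nabla_i)\xi_k=R_{ijkl}\,\xi_l .
\end{equation}
For symmetric $2$-tensors $h$, which we also regard as endomorphisms, we put
\begin{gather*}
\Rc_{ia}=R_{ijkl}R_{ajkl},\qquad (\Ro h)_{ij}=R_{ikjl}h_{kl},\qquad F_{klj}=\nabla_kh_{lj}-\nabla_lh_{kj},\\
(h\wedge g)_{ijkl}=h_{ik}g_{jl}+h_{jl}g_{ik}-h_{il}g_{jk}-h_{jk}g_{il}.
\end{gather*}
A trace-free and divergence-free $h$ is called a TT-tensor.

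A dot denotes the derivative at $t=0$ along $g+th$. We recall from \cite[1.174]{Besse} that
\begin{equation}\label{Rdot}
\dot R_{ijkl}=-\tfrac12(\nabla_iF_{klj}-\nabla_jF_{kli})+\tfrac12(h_{kb}R_{ijbl}+h_{lb}R_{ijkb}).
\end{equation}
Consequently
\begin{equation}\label{normdot}
(|R|^2)^{\textstyle\cdot}=-4R_{ijkl}\nabla_i\nabla_kh_{jl}-2\la \Rc,h\ra .
\end{equation}
If $\nabla R=0$ and $R\ne0$, the first term is a divergence and we obtain
$$
\dot\cR=\tfrac12|R|^{n/2-2}\,\big(|R|^2g-n\Rc,\,h\big).
$$
This explains the following terminology.

\begin{Definition}
A locally symmetric metric $g$ of non-positive curvature is \emph{critical} if $\Rc=r\,g$ for a constant $r>0$. In this case we put $\kappa=\sqrt{r/2}$ and $A=-\Ric$.
\end{Definition}

The universal cover of a critical space has no Euclidean factor. It is a product $X_1\times\dots\times X_m$ of irreducible symmetric spaces of non-compact type. Conversely, $\Rc$ is a positive multiple of the metric on each such factor, so that any locally symmetric space of non-compact type becomes critical after rescaling its factors.

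From now on $g$ is critical. Let $T=T_1\oplus\dots\oplus T_m$ be the local splitting of the tangent bundle and $n_s=\dim X_s\geq 2$. Let $g_s$ be the metric of $T_s$ and $a_s>0$ the eigenvalue of $A$ on $T_s$. The bundle $S^2T^*$ splits into the \emph{diagonal blocks} $S^2T_s^*$ and the \emph{mixed blocks} $T_s^*\otimes T_t^*$, $s<t$.

Let $\mathfrak k_s\oplus T_s$ be the Cartan decomposition of the isometry algebra of $X_s$ and $b_s$ its Killing form. Then $g_s=b_s/2a_s$ on $T_s$. Choose a basis $Z^\beta$ of $\mathfrak k_s$ which is orthonormal for $-b_s/2a_s$, and let it act on $T_s$. The formula $R(X,Y)V=-[[X,Y],V]$ (cf.\ \cite{Helgason}) gives
\begin{equation}\label{ZZ}
R_{ijkl}=-\sum_\beta Z^\beta_{ij}Z^\beta_{kl}\qquad\mbox{on } T_s .
\end{equation}
In particular $R_{ijkl}\,\omega_{ij}\omega_{kl}\le0$ for every $2$-form $\omega$.

The use of highest weights in the next lemma is classical, cf.\ \cite{Borel1}, \cite{Koiso}.

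\begin{Lemma}\label{algebra}
For a critical metric the following holds.
\begin{enumerate}
\item $a_s\ge\kappa$ for all $s$.
\item $\Ro$ preserves the blocks, vanishes on the mixed ones, and satisfies $\Ro\le\kappa$.
\item Put $S(h)_{ijkl}=h_{ia}R_{ajkl}+h_{ja}R_{iakl}$. Then
$$
\tfrac12|S(h)|^2=r|h|^2+K(h),\qquad\mbox{where}\quad K(h)=h_{ia}h_{jb}R_{ajkl}R_{ibkl}.
$$
If $h=\sum h_s$ with $h_s\in S^2T_s^*$ and $S(h)=0$, then all $h_s$ are trace-free, and $h_s=0$ unless $n_s=2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Consider the matrix $G_{\beta\gamma}=Z^\beta_{ij}Z^\gamma_{ij}\geq 0$. For $Z\in\mathfrak k_s$ we have $-\tr_{T_s}Z^2\le -b_s(Z,Z)$, hence $G\le 2a_s$. By \eqref{ZZ}, $\tr G=n_sa_s$ and $\tr G^2=n_sr$. Therefore $r\le2a_s^2$.

(2) The first two claims are clear. Let $\Cas=-\sum_\beta(Z^\beta)^2$ be the Casimir operator of $\mathfrak k_s$. By \eqref{ZZ}, $\Ro$ is the restriction to $S^2T_s$ of
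$$
-\sum_\beta Z^\beta\otimes Z^\beta=\tfrac12\,(\Cas-\Cas\otimes1-1\otimes\Cas).
$$
On the product of two irreducible representations with highest weights $\mu$ and $\nu$, the largest eigenvalue of this operator is $\la\mu,\nu\ra$, attained on the Cartan product. So it suffices to show $|\mu|^2\le\kappa$ for every non-zero weight $\mu$ of $T_s\otimes\mathbb C$. There are orthonormal vectors $e_1,e_2\in T_s$ spanning a plane which the maximal torus rotates with weight $\mu$. Choosing the $Z^\beta$ so that some of them span the Lie algebra of the torus, we find $|\mu|^2\le\sum_\beta(Z^\beta_{12})^2=|R_{1212}|$. On the other hand $r=\Rc_{11}\ge2R_{1212}^2$.

(3) The formula follows by expanding the square. By \eqref{ZZ}, $S(h)=0$ means that each $h_s$ anticommutes with $\mathfrak k_s$. If $h_s\neq0$, then $h_s^2$ is symmetric and commutes with $\mathfrak k_s$, so $h_s$ is invertible by Schur's lemma. Since $h_s$ both commutes and anticommutes with $[\mathfrak k_s,\mathfrak k_s]$, the algebra $\mathfrak k_s$ is abelian. It acts irreducibly, so $n_s=2$. Then $h_s$ anticommutes with the complex structure of $T_s$ and is trace-free.
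\end{proof}

\section{The second variation}\label{second}

Let $h$ be trace-free with $|h|<\frac12$ and let $\varphi$ be a function. We put $g_h=g+h$ and $J=dv_{g_h}/dv_g$. The curvature tensor of $e^{2\varphi}g_h$ is
$$
e^{2\varphi}\big(R_{g_h}-B_h\wedge g_h\big),\qquad B_h=\nabla^2\varphi-d\varphi\otimes d\varphi+\tfrac12|d\varphi|^2g_h ,
$$
where $B_h$ is computed with respect to $g_h$ (cf.\ \cite[1.159]{Besse}). We define
$$
\cG(h,\varphi)=\int_M\big|R_{g_h}-B_h\wedge g_h\big|^2_{g_h}\,J^{4/n}\,dv_g .
$$
The $\frac n4$-th power of this integrand has integral $\cR(e^{2\varphi}g_h)$. Since $|R_g|$ is constant, H\"older's inequality gives
\begin{equation}\label{holder}
\cR(e^{2\varphi}g_h)\;\ge\;\cR(g)\left(\frac{\cG(h,\varphi)}{\cG(0,0)}\right)^{n/4}.
\end{equation}
H\"older's inequality is used in a similar way in \cite{GV}. Our comparison functional differs in that the measure is kept fixed. It is therefore not invariant under diffeomorphisms, and we shall only use it for TT-tensors $h$.

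We introduce the following operators on $S^2T^*$:
$$
\cA h=\tfrac12(Ah+hA),\qquad P=\nabla^*\nabla-2\Ro,\qquad Q=\nabla^*\nabla-\Ro-\cA .
$$

\begin{Proposition}\label{hessian}
If $h$ is a TT-tensor, then $\cG(th,t\varphi)=\cG(0,0)+t^2q(h,\varphi)+O(t^3)$, where
\begin{align*}
q(h,\varphi)={}&(Ph,Qh)+\int_M A_{kl}\la\nabla_kh,\nabla_lh\ra-(\nabla \cA h,\nabla h)-\|[A,h]\|^2\\
&-\tfrac12\int_M R_{ijkl}F_{ijb}F_{klb}+\tfrac12\|S(h)\|^2+4\big(\la A,h\ra,\Delta\varphi\big)\\
&+4(n-1)\|\Delta\varphi\|^2+4\int_M\big(\tr A\,|d\varphi|^2+(n-4)A(d\varphi,d\varphi)\big).
\end{align*}
\end{Proposition}

\begin{proof}
We first take $\varphi=0$. Let $E(t)=\int|R|^2dv$ for the metric $g+th$, and let $C_{klj}=\nabla_k\Ric_{lj}-\nabla_l\Ric_{kj}=\nabla_iR_{ijkl}$. From \eqref{normdot} we get Berger's formula \cite{Berger1}
$$
E'(t)=\int_M\big(4C_{klj}\nabla_kh_{lj}-2\la\Rc,h\ra+\tfrac12|R|^2\tr h\big)\,dv ,
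$$
in which everything refers to $g+th$. At $t=0$ we have $C=0$, $\Rc=rg$ and $\tr h=0$. Hence $E'(0)=0$ and
$$
E''(0)=\int_M\big(4\dot C_{klj}\nabla_kh_{lj}-2\dot{\Rc}_{ia}h_{ia}+(4-\tfrac n2)\,r|h|^2\big).
$$
Along $g+th$ we have $J=1-\frac14t^2|h|^2+O(t^3)$, so that
$$
\cG(th,0)=E(t)+\tfrac{n-4}4\,rt^2\|h\|^2+O(t^3).
$$
It follows that
\begin{equation}\label{q0}
q(h,0)=\int_M\big(\dot C_{klj}F_{klj}-\dot{\Rc}_{ia}h_{ia}+r|h|^2\big).
\end{equation}

The tensor $\Rc$ contains three factors $g^{-1}$. The derivatives of two of them cancel against the zero order terms of \eqref{Rdot}, and the third produces $-K(h)$. Thus
$$
\dot{\Rc}_{ia}h_{ia}=-(\nabla_iF_{klj}-\nabla_jF_{kli})\,h_{ia}R_{ajkl}-K(h).
$$
We integrate by parts, using $\nabla R=0$ and $\dv h=0$, and then use the skew-symmetry of $R_{ajkl}$ in $a,j$. With Lemma~\ref{algebra}(3) this gives
\begin{equation}\label{part1}
\int_M\big(r|h|^2-\dot{\Rc}_{ia}h_{ia}\big)=-\tfrac12\int_MR_{ajkl}F_{aji}F_{kli}+\tfrac12\|S(h)\|^2 .
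\end{equation}

To compute $\dot C$ we use frames adapted to the splitting and write $A_j$ for the eigenvalue of $A$ on $e_j$. For a TT-tensor we have $\dot\Ric=\frac12Ph-\cA h$, and the variation of the connection is $\Pi^l_{kj}=\frac12(\nabla_kh_{jl}+\nabla_jh_{kl}-\nabla_lh_{kj})$. Therefore
\begin{align*}
\dot C_{klj}F_{klj}&=2F_{klj}\big(\nabla_k\dot\Ric_{lj}+A_l\Pi^l_{kj}\big)\\
&=F_{klj}\nabla_k(Ph)_{lj}-F_{klj}\big(A_j\nabla_kh_{lj}+A_l\nabla_lh_{kj}-A_l\nabla_jh_{kl}\big)\\
&=F_{klj}\nabla_k(Ph)_{lj}+A_l(\nabla_lh_{kj})^2-A_j(\nabla_kh_{lj})^2
+2(A_j-A_l)\nabla_kh_{lj}\nabla_lh_{kj}.
\end{align*}
By \eqref{ricci} and $\dv h=0$ we have
$$
\nabla_k\nabla_lh_{kj}=-A_lh_{lj}-(\Ro h)_{lj}.
$$
Hence the symmetric part of $-\nabla_kF_{klj}$ is $Qh$, and the first term integrates to $(Ph,Qh)$. The last term integrates to
$$
2\int_M(A_j-A_l)\,h_{lj}\big(A_lh_{lj}+(\Ro h)_{lj}\big)=-\int_M(A_j-A_l)^2h_{lj}^2=-\|[A,h]\|^2 ,
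$$
as one sees by symmetrizing in $l,j$. Together with \eqref{q0} and \eqref{part1} this proves the formula for $\varphi=0$.

For the remaining terms we use, with respect to $g_h$,
$$
|R-B_h\wedge g_h|^2=|R|^2-8\la\Ric,B_h\ra+4(n-2)|B_h|^2+4(\tr B_h)^2 .
$$
In the part which is linear in $\varphi$ we may replace $J^{4/n}$ by $J$, with an error of third order. By the contracted Bianchi identity this part then equals
$$
4\int_M(\scal_{g_h}-\scal_g)\,\Delta_{g_h}\varphi\;dv_{g_h}.
$$
Since $\dot\scal=\la A,h\ra$, it contributes $4(\la A,h\ra,\Delta\varphi)$. The part which is quadratic in $\varphi$ is
$$
\int_M\big(4\tr A\,|d\varphi|^2-8A(d\varphi,d\varphi)\big)+4(n-2)\|\nabla^2\varphi\|^2+4\|\Delta\varphi\|^2 .
$$
It remains to substitute Bochner's formula $\|\nabla^2\varphi\|^2=\|\Delta\varphi\|^2+\int A(d\varphi,d\varphi)$.
\end{proof}

\section{Infinitesimal deformations}\label{infinitesimal}

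Our next aim is to show that $q\ge0$ and to describe the directions in which $q$ vanishes.

\begin{Definition}
We denote by $\cK$ the space of symmetric $2$-tensors on $M$ whose lift to the universal cover has the form $\sum_{n_s=2}\tau_s$, where $\tau_s$ is a TT-tensor on the hyperbolic plane $X_s$.
\end{Definition}

A factor with $n_s=2$ has curvature $-\kappa$, and its TT-tensors satisfy $\nabla^*\nabla\tau_s=2\kappa\tau_s$. Hence $\cK$ is a finite-dimensional space of TT-tensors. It is zero if there is no two-dimensional factor.

\begin{Proposition}\label{positive}
Let $h$ be a TT-tensor and $\varphi$ a function, both of Sobolev class $H^2$. Then $q(h,\varphi)\ge0$. Equality is only possible if $\varphi$ is constant and $h\in\cK$.
\end{Proposition}

\begin{proof}
After passing to a finite cover we may assume that the bundles $T_s$ are globally defined. Let $u_sg_s$ be the component of $h$ in $\R g_s$. Then $w=\la A,h\ra=\sum n_sa_su_s$. As $\tr A=\sum n_sa_s$, the Cauchy--Schwarz inequality yields
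$$
4(w,\Delta\varphi)+4\tr A\,\|d\varphi\|^2\;\ge\;-\frac{\|dw\|^2}{\tr A}\;\ge\;-\sum_sn_sa_s\|du_s\|^2 .
$$
The term $-\frac12R_{ijkl}F_{ijb}F_{klb}$ is non-negative by \eqref{ZZ}. Let $\Delta_s=-\sum_{e_k\in T_s}\nabla^2_{kk}$ be the partial Laplacians on $S^2T^*$. We obtain
\begin{equation}\label{lower}
q(h,\varphi)\;\ge\;q_0(h)+\tfrac12\|S(h)\|^2+4(n-1)\|\Delta\varphi\|^2 ,
\end{equation}
where
$$
q_0(h)=(Ph,Qh)+\sum_sa_s(\Delta_sh,h)-(\nabla\cA h,\nabla h)-\|[A,h]\|^2-\sum_sn_sa_s\|du_s\|^2 .
$$
We shall show that $q_0\ge0$ on all symmetric tensors.

The operators $\Delta_s$ are symmetric and non-negative, and their sum is $\nabla^*\nabla$. They commute with each other, with $\Ro$, and with the projections onto the blocks and onto the lines $\R g_s$. Thus $L^2(S^2T^*)$ has an orthonormal basis of smooth joint eigensections, and $q_0$ is diagonal in this basis. Let $h$ be a member of the basis, with $\Delta_sh=\lambda_sh$ and $\Ro h=\theta h$, and put $\lambda=\sum\lambda_s$.

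We apply Koiso's Bochner formula \cite{Koiso} along a single factor. If $h$ is a section of $S^2T_s^*$, then \eqref{ricci} gives
\begin{equation}\label{koiso}
\int_M\Big(\tfrac12\sum_{e_k,e_l\in T_s}F_{klj}^2+|\dv h|^2\Big)=\big((\Delta_s-a_s-\Ro)h,h\big).
\end{equation}
Hence $\lambda_s\ge a_s+\theta$. If $h$ lies in the mixed block $T_s^*\otimes T_t^*$, the same computation applies to $h$ as a $1$-form along $T_s$ with values in $T_t^*$, and vice versa. There is no term $\Ro$ in this case, and we find $\lambda_s\ge a_s$ and $\lambda_t\ge a_t$. We now distinguish three cases.

\smallskip

\emph{Mixed blocks.} Here $\theta=0$, $\cA=\frac12(a_s+a_t)$ and $\lambda\ge a_s+a_t$. Therefore
$$
q_0(h)=\lambda(\lambda-a_s-a_t)+\sum_ua_u\lambda_u-(a_s-a_t)^2\;\ge\;2a_sa_t\;>\;0 .
$$

\emph{Trace-free sections of $S^2T_s^*$.} Put $x=\lambda_s-a_s-\theta\ge0$ and $y=\lambda-\lambda_s\ge0$. Then $Q$ acts as $x+y$ and $P$ as $x+y+a_s-\theta$. By Lemma~\ref{algebra} we have $\theta\le\kappa\le a_u$ for all $u$, so that
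\begin{align*}
q_0(h)&=(x+y)(x+y+a_s-\theta)+\sum_{u\ne s}(a_u-a_s)\lambda_u\\
&\ge(x+y)^2+x(a_s-\theta)+y(\kappa-\theta)\;\ge\;(x+y)^2 .
\end{align*}

\emph{Sections of $\R g_s$.} Here $\theta=-a_s$. With $x$ and $y$ as before we have $x+y=\lambda$ and
$$
q_0(h)=\lambda(\lambda+2a_s)+\sum_{u\ne s}(a_u-a_s)\lambda_u-a_s\lambda\;\ge\;(x+y)^2 .
$$

This proves $q\ge0$. Suppose now that $q(h,\varphi)=0$. By \eqref{lower}, $\varphi$ is constant, $S(h)=0$ and $q_0(h)=0$. Hence $h=\sum h_s$ has no mixed part and only involves eigensections with $x=y=0$. By Lemma~\ref{algebra}(3) the $h_s$ are trace-free and vanish unless $n_s=2$. The condition $y=0$ says that $h_s$ is parallel along the other factors, so its lift comes from $X_s$. Finally, $x=0$ and \eqref{koiso} show that $h_s$ is divergence-free. Thus $h\in\cK$.
\end{proof}

All of these infinitesimal deformations are integrable.

\begin{Lemma}\label{family}
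There is a smooth family of metrics $g_\tau$ on $M$, defined for small $\tau\in\cK$, such that $g_\tau=g+\tau+O(|\tau|^2)$, each $g_\tau$ is locally isometric to $g$, and $\cR(g_\tau)=\cR(g)$.
\end{Lemma}

\begin{proof}
Let $n_s=2$. Since $M$ is compact, $\tau_s$ and all its derivatives are bounded on $X_s$. The metric $e^{2f}(g_s+\tau_s)$ has curvature $-\kappa$ if and only if
$$
\Delta_{g_s+\tau_s}f+\tfrac12\scal_{g_s+\tau_s}+\kappa e^{2f}=0 .
$$
The linearization in $f$ at $f=0$, $\tau_s=0$ is $\Delta+2\kappa$. By the maximum principle and the Schauder estimates it is an isomorphism between the spaces of bounded H\"older functions $C^{k+2,\alpha}(X_s)$ and $C^{k,\alpha}(X_s)$. So there is a unique small solution $f_s$, which is smooth and depends smoothly on $\tau$. A TT-tensor does not change the curvature of $X_s$ to first order, hence $f_s=O(|\tau|^2)$.

We replace $g_s$ by $e^{2f_s}(g_s+\tau_s)$ on all two-dimensional factors. By uniqueness of the $f_s$ the new product metric is invariant under the deck group, and it descends to a metric $g_\tau$ on $M$. All $g_\tau$ are critical points of $\cR$, so $\cR(g_\tau)$ is constant.
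\end{proof}

\section{The higher order terms}\label{nonlinear}

In this section we show that $q$ controls $\cG$ as soon as $h$ is uniformly small, however large $\varphi$ and the derivatives of $h$ may be. We put
$$
N(h,\varphi)^2=\|h\|^2_{H^2}+\|d\varphi\|^2+\|\nabla^2\varphi\|^2+\|d\varphi\|^4_{L^4}
$$
and write $B$ for the tensor $B_h$ at $h=0$. Everything below applies with any of the metrics $g_\tau$ in place of $g$, and the constants are uniform for small $\tau$.

The endomorphism $(1+h)^{-1/2}$ is an isometry from $(T,g)$ to $(T,g_h)$. Let $\mathbf R(h,\varphi)$ be the pull-back of $J^{2/n}(R_{g_h}-B_h\wedge g_h)$ under this isometry. It is an algebraic curvature tensor for $g$, and $\cG=\|\mathbf R\|^2$. Let $L$ be the linearization of $h\mapsto\mathbf R(h,0)$ at $h=0$. Its second order part is the one in \eqref{Rdot}.

\begin{Lemma}\label{expansion}
There is a quadratic form $q_1(h,\varphi)$, given by the integral of a quadratic expression in $h$, $\nabla h$ and $d\varphi$, with the following properties for TT-tensors $h$ with $\|h\|_\infty<\frac12$.
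\begin{enumerate}
\item $\cG(h,\varphi)-\cG(0,0)=q_1(h,\varphi)+\|Lh-B\wedge g\|^2+O\big(\|h\|_\infty^{1/2}N^2\big)$.
\item $q(h,\varphi)=q_1(h,\varphi)+\|Lh-\nabla^2\varphi\wedge g\|^2$.
\item $q_1(0,\varphi)\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The tensor $\mathbf R$ is a sum of terms of the types $1$, $\nabla^2h$, $\nabla h\otimes\nabla h$, $\nabla^2\varphi$, $\nabla h\otimes d\varphi$ and $d\varphi\otimes d\varphi$, with coefficients which are smooth functions of $h$. Expanding the coefficients we get
$$
\mathbf R=R+Lh-B\wedge g+\mathbf E_2+\mathbf E_3 .
$$
Here $\mathbf E_2$ is a combination, with parallel coefficients, of $h\otimes h$, $h\otimes\nabla^2h$, $\nabla h\otimes\nabla h$, $h\otimes\nabla^2\varphi$ and $\nabla h\otimes d\varphi$, while
$$
|\mathbf E_3|\le C|h|\big(|h|^2+|h||\nabla^2h|+|\nabla h|^2+|h||\nabla^2\varphi|+|\nabla h||d\varphi|+|d\varphi|^2\big).
$$
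In particular $\|\mathbf E_3\|_{L^1}\le C\|h\|_\infty N^2$. An integration by parts gives the interpolation inequality $\|\nabla h\|_{L^4}^2\le C\|h\|_\infty\|\nabla^2h\|$. Together with $\|d\varphi\|^2_{L^4}\le N$ it implies
$$
\|\mathbf E_2+\mathbf E_3\|\le C\|h\|_\infty^{1/2}N .
$$
Now we write
$$
\cG(h,\varphi)-\cG(0,0)=2(R,\mathbf R-R)+\|\mathbf R-R\|^2 .
$$
We have $(R,Lh)=0$ by Proposition~\ref{hessian}, and
$$
-2(R,B\wedge g)=\int_M\big(4\tr A\,|d\varphi|^2-8A(d\varphi,d\varphi)\big).
$$
We define $q_1$ as the sum of this integral and $2(R,\mathbf E_2)$, from which the second derivatives are removed by integration by parts. Since $\|Lh-B\wedge g\|\le CN$, we obtain (1). Statement (2) follows by applying the same expansion to $(th,t\varphi)$ and comparing the terms of order $t^2$. Statement (3) holds because $\tr A\ge2a_s$ for all $s$.
\end{proof}

\begin{Lemma}\label{apriori}
For TT-tensors $h$ and functions $\varphi$ we have
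$$
N(h,\varphi)\le C\big(\|Lh-B\wedge g\|+\|h\|\big).
$$
\end{Lemma}

\begin{proof}
Let $W$ be the projection onto the Weyl tensors. The second order operator $h\mapsto(WLh,\nabla\dv h)$ on trace-free tensors has injective symbol. Indeed, let $|\xi|=1$ and $h(\xi,\cdot)=0$. Up to sign, the symbol of $L$ applied to $h$ is $\frac12(\xi\otimes\xi)\wedge h$. This tensor has norm $|h|$ and Ricci contraction $\frac12h$, so its Weyl part has square norm $\frac{n-3}{n-2}|h|^2$. Since $W(B\wedge g)=0$, the elliptic estimate gives
$$
\|h\|_{H^2}\le C\big(\|Lh-B\wedge g\|+\|h\|\big).
$$
It follows that $\|B\wedge g\|$, and hence $\|B\|$, satisfies a bound of the same form.

Using $\int\nabla^2\varphi(d\varphi,d\varphi)=\frac12\int|d\varphi|^2\Delta\varphi$ and Bochner's formula we compute
$$
\|B\|^2=\big\|\Delta\varphi-|d\varphi|^2\big\|^2+\tfrac{n-4}4\|d\varphi\|^4_{L^4}+\int_MA(d\varphi,d\varphi).
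$$
As $n\ge5$ and $A>0$, the right hand side controls $\|d\varphi\|^4_{L^4}$, $\|d\varphi\|^2$ and $\|\Delta\varphi\|^2$. By Bochner's formula it also controls $\|\nabla^2\varphi\|^2$.
\end{proof}

We write $\cG_\tau$ for the functional $\cG$ formed with the background metric $g_\tau$.

\begin{Proposition}\label{coercive}
There is a $\delta>0$ with the following property. Let $\tau\in\cK$ with $|\tau|<\delta$. Let $h$ be a smooth TT-tensor of $g_\tau$ which is $L^2(g_\tau)$-orthogonal to $\cK$ and satisfies $\|h\|_\infty<\delta$. Then for every smooth function $\varphi$
$$
\cG_\tau(h,\varphi)\;\ge\;\cG_\tau(0,0)+\delta\,N(h,\varphi)^2 .
$$
\end{Proposition}

\begin{proof}
Otherwise we find $\delta_i\to0$ and data $\tau_i,h_i,\varphi_i$ which violate the inequality with $\delta=\delta_i$. Then $N_i=N(h_i,\varphi_i)>0$, and we may assume that $\varphi_i$ has mean value zero. Put
$$
\hat h_i=h_i/N_i,\qquad\hat\varphi_i=\varphi_i/N_i,\qquad V_i=(Lh_i-B_i\wedge g_{\tau_i})/N_i ,
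$$
where $L$ and $B_i$ are formed with $g_{\tau_i}$ and $\varphi_i$. A subsequence of $(\hat h_i,\hat\varphi_i)$ converges weakly in $H^2$ and strongly in $H^1$ to a limit $(\hat h,\hat\varphi)$. Here $\hat h$ is a TT-tensor of $g$ orthogonal to $\cK$. By Lemma~\ref{expansion}(1)
\begin{equation}\label{limit}
q_1(\hat h,\hat\varphi)+\limsup\|V_i\|^2\;\le\;0 .
\end{equation}

We claim that $\hat h=0$. If $N_i$ is bounded away from zero along a subsequence, this follows from $\|h_i\|_\infty\to0$. So assume $N_i\to0$. The tensors $d\varphi_i\otimes d\varphi_i/N_i$ are bounded in $L^2$ and have $L^1$-norm at most $CN_i$. Hence they converge weakly to zero, and $V_i$ converges weakly to $L\hat h-\nabla^2\hat\varphi\wedge g$. The identity of Lemma~\ref{expansion}(2) extends to $H^2$ by density, so \eqref{limit} implies $q(\hat h,\hat\varphi)\le0$. By Proposition~\ref{positive} we have $\hat h\in\cK$, and thus $\hat h=0$.

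Now \eqref{limit} and Lemma~\ref{expansion}(3) show that $\|V_i\|\to0$. But Lemma~\ref{apriori} gives $1\le C(\|V_i\|+\|\hat h_i\|)$, which is a contradiction.
\end{proof}

\section{Local minimality}\label{minimality}

It remains to bring a given metric into the form $e^{2\varphi}(g_\tau+h)$. The following is a variant of the slice theorem (cf.\ \cite[4.57]{Besse}, \cite{GV}). Writing the gauge condition in divergence form allows us to assume only closeness in $C^{0,\alpha}$.

\begin{Lemma}\label{slice}
Let $0<\alpha<1$ and $\delta>0$. There is an $\varepsilon>0$ such that for every smooth metric $g'$ with $\|g'-g\|_{C^{0,\alpha}}<\varepsilon$ there is a smooth diffeomorphism $\chi$ with
$$
\chi_*g'=e^{2\varphi}(g_\tau+h).
$$
Here $\tau\in\cK$, the tensor $h$ is a smooth TT-tensor of $g_\tau$ which is $L^2(g_\tau)$-orthogonal to $\cK$, and $|\tau|<\delta$, $\|h\|_\infty<\delta$.
\end{Lemma}

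\begin{proof}
For a $C^{1,\alpha}$-small vector field $X$ let $\chi(x)=\exp_xX(x)$. This is a $C^{1,\alpha}$-diffeomorphism. We put
$$
\gamma=\chi^*g_\tau,\qquad k=\frac{n\,g'}{\tr_\gamma g'}-\gamma,\qquad h=\chi_*k .
$$
Then $h$ is trace-free for $g_\tau$, and $\chi_*g'$ is conformal to $g_\tau+h$. We have to choose $X$ and $\tau$ so that, with respect to $g_\tau$,
\begin{equation}\label{gauge}
(h,\nabla Y)=0\quad\mbox{for all vector fields }Y,\qquad(h,\tau')=0\quad\mbox{for all }\tau'\in\cK .
\end{equation}

We pull both integrals back by $\chi$. We also write $Y(\chi(x))$ as the parallel transport of a vector $Y'(x)$ along the short $g$-geodesic from $x$ to $\chi(x)$. The first integral then becomes $(U_1,\nabla Y')+(U_0,Y')$ with respect to $g$, where $U_0$ and $U_1$ are smooth functions of $x$, $X(x)$, $\nabla X(x)$, $\tau$ and $g'(x)$. The second integrand is a smooth function of the same quantities. Let $C^{-1,\alpha}$ be the Banach space of distributions $\nabla^*U_1+U_0$ with $U_0,U_1$ of class $C^{0,\alpha}$, with the quotient norm. Then \eqref{gauge} is an equation $\Phi(X,\tau,g')=0$ for a smooth map
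$$
\Phi:\;C^{1,\alpha}\times\cK\times C^{0,\alpha}\longrightarrow C^{-1,\alpha}\times\cK^* ,
$$
defined near $(0,0,g)$.

At this point $k=0$. The derivative of $k$ in the direction $(X,\tau)$ is $-(\mathcal L_Xg)^\circ-\tau$, where $\circ$ denotes the trace-free part. Since $\cK$ consists of TT-tensors, the derivative of $\Phi$ in these variables is
$$
(X,\tau)\longmapsto-\big(\nabla^*(\mathcal L_Xg)^\circ,\;(\tau,\cdot)\big).
$$
The operator $X\mapsto\nabla^*(\mathcal L_Xg)^\circ$ is symmetric and strongly elliptic. It is injective because
$$
\tfrac12\|(\mathcal L_Xg)^\circ\|^2=\|\nabla X\|^2+(1-\tfrac2n)\|\dv X\|^2+\int_MA(X,X).
$$
By the Schauder theory for systems in divergence form \cite[Ch.~5]{GM}, it is an isomorphism from $C^{1,\alpha}$ to $C^{-1,\alpha}$. The implicit function theorem now provides a solution $(X,\tau)$, which tends to zero as $g'\to g$. In particular $\|h\|_\infty\to0$.

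Finally, $X$ is a $C^{1,\alpha}$ weak solution of the quasilinear system $\nabla^*U_1+U_0=0$. This system has smooth coefficients if $g'$ is smooth, and it is strongly elliptic along $X$ if $\varepsilon$ is small. Difference quotients and the same Schauder estimates show that $X$ is smooth.
\end{proof}

We can now prove our main result.

\begin{Theorem}\label{main}
Let $(M^n,g)$, $n\ge5$, be a closed locally symmetric space of non-compact type. Assume that $g$ is a critical point of $\cR$, which is always true if the universal cover is irreducible. Then for every $\alpha\in(0,1)$ there is an $\varepsilon>0$ with the following property. If a smooth metric $\tilde g$ is conformal to a smooth metric $g'$ with $\|g'-g\|_{C^{0,\alpha}}<\varepsilon$, then
$$
\int_M|R_{\tilde g}|^{n/2}\,dv_{\tilde g}\;\ge\;\int_M|R_g|^{n/2}\,dv_g .
$$
Equality holds if and only if $\tilde g$ is isometric to a constant multiple of one of the locally symmetric metrics $g_\tau$. If the universal cover has no two-dimensional factor, this means that $\tilde g$ is isometric to a constant multiple of $g$.
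\end{Theorem}

\begin{proof}
Take $\delta$ from Proposition~\ref{coercive} and $\varepsilon$ from Lemma~\ref{slice}. Then $\chi_*\tilde g=e^{2\varphi}(g_\tau+h)$, with $\tau$ and $h$ as in the proposition and some smooth function $\varphi$. We apply \eqref{holder} to the critical metric $g_\tau$. By Lemma~\ref{family} and Proposition~\ref{coercive} we obtain
\begin{equation}\label{quantitative}
\cR(\tilde g)\;\ge\;\cR(g)+c\,N(h,\varphi)^2
\end{equation}
with a constant $c>0$ depending only on $g$. Equality in the theorem therefore forces $h=0$ and $d\varphi=0$. The converse follows from Lemma~\ref{family}.
\end{proof}

Notice that \eqref{quantitative} is a quantitative form of the theorem. The excess of total curvature bounds the square of the $H^2$-distance, in the gauge above, from the conformal class of $\tilde g$ to that of a locally symmetric metric. Another application of H\"older's inequality gives the following.

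\begin{Corollary}
Let $g$ and $\tilde g$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item If $\Vol(\tilde g)=\Vol(g)$, then $\int|R_{\tilde g}|^p\,dv_{\tilde g}\ge\int|R_g|^p\,dv_g$ for all $p\ge\frac n2$.
\item If $|R_{\tilde g}|\le|R_g|$ everywhere, then $\Vol(\tilde g)\ge\Vol(g)$.
\end{enumerate}
In both cases equality holds only if $\tilde g$ is isometric to some $g_\tau$.
\end{Corollary}

\begin{Remark}
Every symmetric tensor is the sum of a Lie derivative of $g$, a function times $g$ and a TT-tensor \cite[4.57]{Besse}. Hence \eqref{holder}, Proposition~\ref{positive} and Lemma~\ref{family} show that the Hessian of $\cR$ at $g$ is non-negative, with null space $\{\mathcal L_Xg\}\oplus\R g\oplus\cK$. This is the infinitesimal statement asked for in \cite{Maity1} and \cite{BM1}.
\end{Remark}

\section{Examples}

Every symmetric space of non-compact type has compact quotients \cite{Borel2}. We describe what Theorem~\ref{main} says in three cases.

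\subsection{Irreducible spaces}
Here the metric is automatically critical and $\cK=0$. Thus it is a strict local minimum of $\cR$, up to scale and diffeomorphisms. This applies to the compact quotients of $\mathrm{SL}(k,\R)/\mathrm{SO}(k)$ for $k\ge3$, of the irreducible bounded symmetric domains of complex dimension at least $3$, and of all exceptional spaces. In rank one it extends the neighbourhoods of \cite{Maity1} and \cite{Maity2} to a conformally invariant $C^{0,\alpha}$-neighbourhood.

\subsection{Products of real hyperbolic spaces}
Let $X_s$ be the hyperbolic space of dimension $n_s$ and curvature $-c_s$, with $\sum n_s\ge5$. Then $\Rc=2(n_s-1)c_s^2\,g_s$ on $X_s$. Up to a common factor, the critical metric is therefore given by $c_s=(n_s-1)^{-1/2}$, whereas the Einstein metric has $c_s=(n_s-1)^{-1}$. The first is a local minimum of $\cR$ on every compact quotient, for reducible and irreducible lattices alike. The second is not even critical unless all the dimensions agree.

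\subsection{The example $\Sigma^2\times Y^3$}
Let $\Sigma$ be a closed oriented surface of genus $\gamma\ge2$ and let $Y$ be a closed hyperbolic $3$-manifold, of volume $v$ in curvature $-1$. The critical metric has curvatures $-1$ and $-1/\sqrt2$. It satisfies $|R|^2=10$ and
$$
\cR(g)=10^{5/4}\cdot2^{3/4}\cdot4\pi(\gamma-1)\,v .
$$
The space $\cK$ is the tangent space of the Teichm\"uller space of $\Sigma$ and has dimension $6\gamma-6$. Hence the minimum is not strict. By Theorem~\ref{main}, changing the hyperbolic structure of $\Sigma$ is the only way to deform $g$ without increasing the total curvature, apart from scalings and diffeomorphisms.

\begin{thebibliography}{99}

\bibitem{Berger1} M.~Berger, \emph{Quelques formules de variation pour une structure riemannienne}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 285--294.

\bibitem{Berger2} M.~Berger, \emph{A panoramic view of Riemannian geometry}, Springer, Berlin, 2003.

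\bibitem{Besse} A.~L.~Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem{BCG} G.~Besson, G.~Courtois, S.~Gallot, \emph{Volume et entropie minimale des espaces localement sym\'etriques}, Invent. Math. \textbf{103} (1991), 417--445.

\bibitem{BM1} A.~Bhattacharya, S.~Maity, \emph{Some unstable critical metrics for the $L^{n/2}$-norm of the curvature tensor}, arXiv:1211.5774.

\bibitem{BM2} A.~Bhattacharya, S.~Maity, \emph{Stability of quadratic curvature functionals at product Einstein manifolds}, arXiv:1808.06370.

\bibitem{Borel1} A.~Borel, \emph{On the curvature tensor of the Hermitian symmetric manifolds}, Ann. of Math. \textbf{71} (1960), 508--521.

\bibitem{Borel2} A.~Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

\bibitem{GM} M.~Giaquinta, L.~Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, 2nd ed., Edizioni della Normale, Pisa, 2012.

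\bibitem{GV} M.~Gursky, J.~Viaclovsky, \emph{Rigidity and stability of Einstein metrics for quadratic curvature functionals}, J. Reine Angew. Math. \textbf{700} (2015), 37--91.

\bibitem{Helgason} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, New York, 1978.

\bibitem{Koiso} N.~Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. \textbf{15} (1978), 419--433.

\bibitem{Maity1} S.~Maity, \emph{On the stability of the $L^p$-norm of the Riemannian curvature tensor}, arXiv:1201.1691.

\bibitem{Maity2} S.~Maity, \emph{On the stability of $L^p$-norms of Riemannian curvature at rank one symmetric spaces}, arXiv:1408.1989.

\end{thebibliography}

\end{document}
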